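\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\einf}{\mathbf{E}_\infty}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{Kaledin's degeneration theorem and the Tate-valued Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kaledin's noncommutative Hodge-to-de Rham degeneration theorem, and
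Mathew's form of it in characteristic $p$, without topological Hochschild
homology, cyclotomic spectra or lifts to the sphere. The problem reduces to
contracting one loop based at the Tate-valued Frobenius. This is done with the
universal property of Witt vectors and the action of $\Aut(C_p)$ on the
cohomology of $C_p$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth proper variety $X$ in characteristic zero, the Hodge-to-de Rham
spectral sequence $H^i(X,\Omega^j_X) \Rightarrow H^{i+j}_{\mathrm{dR}}(X)$ has
no nonzero differentials. Deligne and Illusie \cite{DI} derived this from a
theorem in characteristic $p$, in which $X$ is required to lift modulo $p^2$
and to have small dimension.

The same questions can be asked of a smooth and proper dg category
$\mathcal{C}$ over a field $k$. Hodge cohomology is replaced by the Hochschild
homology $\HH(\mathcal{C}/k)$, a perfect complex on which the circle acts. De
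Rham cohomology is replaced by the periodic cyclic homology
$\HP(\mathcal{C}/k)=\HH(\mathcal{C}/k)^{tS^1}$. The \emph{Hodge-to-de Rham
spectral sequence} of $\mathcal{C}$ is the Tate spectral sequence
\begin{equation}\label{hdr}
E_2=\HH_*(\mathcal{C}/k)[u^{\pm1}] \Longrightarrow \HP_*(\mathcal{C}/k).
\end{equation}
Kontsevich and Soibelman \cite{KS} predicted its degeneration, which Kaledin
established in \cite{K1,K2}.

\begin{theorem}[Kaledin]\label{char0}
If $k$ has characteristic zero, then \eqref{hdr} degenerates at $E_2$ for every
smooth and proper dg category $\mathcal{C}$ over $k$.
\end{theorem}

As in the commutative case, this follows from a statement in characteristic
$p$. We prove the one given by Mathew \cite[Theorem 1.2]{M}, for all primes and
in the full range of degrees.

\begin{theorem}[Mathew]\label{charp}
Let $k$ be a perfect field of characteristic $p>0$. Then \eqref{hdr}
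degenerates at $E_2$ for every smooth and proper dg category $\mathcal{C}$ over
$k$ such that:
\begin{enumerate}
\item $\mathcal{C}$ is the reduction of a smooth and proper dg category over
$W_2(k)$;
\item $\HH_i(\mathcal{C}/k)=0$ whenever $|i|>p$.
\end{enumerate}
\end{theorem}

Kaledin's argument in \cite{K2} builds on his theory of co-periodic cyclic
homology and its conjugate spectral sequence. Mathew's argument is much
shorter, because it draws on deep results about topological Hochschild
homology. These are B\"okstedt's periodicity theorem, the determination of the
cyclotomic Frobenius of $\THH(k)$ \cite{HM,NS}, the equivalence
$\THH(\mathcal{C})^{tC_p}\simeq\HP(\mathcal{C}/k)$, and the K\"unneth theorem
of \cite{BM,AMN}. It also calculates $\THH(W_2(k))$ in low degrees, using the
$p$-local vanishing of the low stable stems. Kaledin, Konovalov and Magidson
\cite{KKM} sketch a further proof of Theorem~\ref{char0}, in which
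$\mathcal{C}$ is descended to a formally smooth algebra over the sphere
spectrum and the Tate diagonal is applied there.

The proof given here needs none of these results, and no descent to the sphere.
Present $\mathcal{C}$ by a dg algebra $A$, and put $R=\tau_{\geq0}k^{tC_p}$.
The functor $V\mapsto (V^{\otimes p})^{tC_p}$ on perfect complexes is base
change along a map of $\einf$-rings $\varphi\colon k\to R\to k^{tC_p}$. Cyclic
permutation of the factors is an automorphism of this functor, and so defines a
loop $\gamma$ at $\varphi$ in the space of such maps. There are two steps.
\begin{enumerate}
\item $\HH(A/k)^{tC_p}$ is the Hochschild homology of the base change of $A$,
twisted by $\gamma$ (Proposition~\ref{compare}). Without the twist it would be
free over $k^{tC_p}$, of the rank that forces degeneration.
\item The loop $\gamma$ becomes trivial in the space of maps
$W_2(k)\to\tau_{\leq 2p-1}R$ (Proposition~\ref{loop}). The main point is that
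$\gamma$ has weight $1$ for $\Aut(C_p)=\F_p^\times$, while $\pi_nR$ has weight
$\lfloor n/2\rfloor$. This removes all obstructions with $4\leq n\leq 2p-1$ at
once. The lower ones vanish by elementary properties of $W_2(k)$.
\end{enumerate}
Nakayama's lemma then gives Theorem~\ref{charp}. The interval $[-p,p]$ comes
out directly, without the duality argument of \cite{M}. We keep the general
formalism of $\einf$-rings, and we state the facts we take from it. The only
homotopy groups we have to know are the Tate cohomology groups of $C_p$. We do
not treat the extensions to families in \cite[Section 4]{M}.

Several ideas come from earlier work. The use of $(V^{\otimes p})^{tC_p}$ and
edgewise subdivision in this problem is due to Kaledin \cite{K1,K2}. Letting
the coefficient bimodule vary, as in the proof of Proposition~\ref{compare}, is
also a known device; see Lipshitz and Treumann \cite{LT} for $p=2$. The plan of
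using the lift to make a module free over a truncation, and then applying the
amplitude bound, is Mathew's. His proof is the closest to ours, and
Remark~\ref{dictionary} compares the two. Vanishing arguments with $\Aut(C_p)$
go back to the construction of Steenrod's reduced powers
\cite[Chapter VII]{SE}. What appears to be new is the reduction to the loop
$\gamma$ and the application of such an argument to it.

\section{The Tate-valued Frobenius and twisted Hochschild homology}

From now on, $k$ is a perfect field of characteristic $p>0$. We write
$W_2=W_2(k)$ and $G=C_p\subset S^1$. Tensor products are derived, $\Map$
denotes a space of maps of $\einf$-rings, and $f^*$ is base change along such a
map $f$. A module is \emph{free of rank $d$} if it is a sum of $d$ shifts of
the ring. An algebra is \emph{proper} if it is perfect over the base ring, and
\emph{smooth} if it is perfect as a bimodule over itself.

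\subsection{Review of the Tate construction}

The functor $(-)^{tG}$ is exact, vanishes on induced objects, and has a
canonical lax symmetric monoidal structure \cite[Section I.3]{NS}. Thus, for a
commutative ring $\Lambda$ with trivial action, $\Lambda^{tG}$ is an
$\einf$-ring and we have a lax symmetric monoidal functor
\[ (-)^{tG}\colon \Mod(\Lambda)^{BG}\to\Mod(\Lambda^{tG}). \]
Set $R_\Lambda=\tau_{\geq0}\Lambda^{tG}$, and abbreviate $R=R_k$ and
$\widetilde R=R_{W_2}$. For $a\in\F_p^\times$, the automorphism $g\mapsto g^a$
of $G$ induces an automorphism $\alpha_a$ of $\Lambda^{tG}$ and of $R_\Lambda$,
by transport of structure.

\begin{lemma}\label{tate}
We have $\pi_nk^{tG}\cong k$ for all $n$. Moreover:
\begin{enumerate}
\item The map $\pi_n\widetilde R\to\pi_nR$ is bijective for $n$ even and zero
for $n$ odd.
\item For $n\geq2$, the automorphism $\alpha_a$ acts on $\pi_nR$ as
multiplication by $a^{\lfloor n/2\rfloor}$.
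\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_n\Lambda^{tG}=\widehat H^{-n}(G,\Lambda)$ is the cokernel of
$p\colon\Lambda\to\Lambda$ for $n$ even and its kernel for $n$ odd, naturally
in $\Lambda$. This gives the first assertion and (1).

For $n\geq 2$, the group $\pi_nR=H_{n-1}(G,k)$ is dual to $H^{n-1}(G,k)$. Let
$x\in H^1(G,\F_p)=\mathrm{Hom}(G,\F_p)$ be nonzero, with Bockstein $\beta x$.
Then $H^{n-1}(G,k)$ is spanned by $x(\beta x)^{i-1}$ if $n=2i$, and by
$(\beta x)^i$ if $n=2i+1$. Transport of structure multiplies $x$ by $a^{-1}$.
It therefore acts on these classes by $a^{-i}$, and on their duals by $a^i$.
\end{proof}

We also need the binomial expansion of a $p$th tensor power (cf.\
\cite[Proposition III.1.1]{NS}).

\begin{lemma}\label{binomial}
Let $N'\to N\to N''$ be a cofiber sequence in $\Perf(\Lambda)$. Then
$N^{\otimes p}$ has a finite $G$-equivariant filtration with first step
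$N'^{\otimes p}$ and last quotient $N''^{\otimes p}$, whose other graded pieces
are direct sums of summands that $G$ permutes freely. The same holds for a
cofiber sequence of bimodules over a dg $k$-algebra $A$, and then the steps and
the summands are $A^{\otimes p}$-bimodules.
\end{lemma}

\begin{proof}
Represent the sequence by a short exact sequence of bounded complexes of finite
projective modules, or of dg bimodules, respectively. Take the $p$th tensor
power of the filtration $N'\subset N$. Its $j$th graded piece is the sum, over
the subsets $I\subset G$ with $j$ elements, of the tensor product having $N''$
in the places $I$ and $N'$ elsewhere. For $0<j<p$, the group $G$ permutes these
subsets freely.
\end{proof}

\subsection{A loop at the Tate-valued Frobenius}

For $\einf$-rings $\Lambda$ and $S$, the assignment $f\mapsto f^*$ identifies
$\Map(\Lambda,S)$ with the space of exact symmetric monoidal functors
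$\Perf(\Lambda)\to\Perf(S)$ \cite[Proposition 7.1.2.7]{HA}. In particular, a
loop at $f$ is the same as a symmetric monoidal automorphism of $f^*$.

\begin{construction}[The loops $\gamma_\Lambda(g)$]\label{gamma}
Let $\Lambda$ be a commutative ring. For a $G$-torsor $X$, consider the lax
symmetric monoidal functor
\[ T_X\colon\Perf(\Lambda)\to\Mod(\Lambda^{tG}),\qquad
T_X(V)=(V^{\otimes X})^{tG}. \]
It preserves the unit, and it is exact by Lemma~\ref{binomial}. Since $\Lambda$
generates $\Perf(\Lambda)$ as a thick subcategory, $T_X$ takes values in
perfect modules. For the same reason, the map
$T_X(V)\otimes_{\Lambda^{tG}}T_X(V')\to T_X(V\otimes V')$, which is an
equivalence for $V=\Lambda$, is always an equivalence.

Thus $T_X$ is a point of $\Map(\Lambda,\Lambda^{tG})$. This space is
$\Map(\Lambda,R_\Lambda)$, because $\Lambda$ is connective. Letting $X$ range
over the groupoid $BG$ of torsors, we obtain a map
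\[ \gamma_\Lambda\colon BG\to\Map(\Lambda,R_\Lambda). \]
Let $\varphi_\Lambda$ be the image of the trivial torsor $G$. On fundamental
groups we get a homomorphism
\[ \gamma_\Lambda\colon G\to
\pi_1\bigl(\Map(\Lambda,R_\Lambda),\varphi_\Lambda\bigr). \]
Explicitly, $\gamma_\Lambda(g)$ is the automorphism of $T_G$ induced by
$g\colon V^{\otimes G}\to V^{\otimes G}$, which is $G$-equivariant as $G$ is
abelian.
\end{construction}

Following \cite[Section IV.1]{NS}, we call $\varphi_\Lambda$ the
\emph{Tate-valued Frobenius}. We use only the description just given.

\begin{lemma}\label{natural}
The construction is natural in the ring and in the group, in the following
sense.
\begin{enumerate}
\item The two maps $BG\to\Map(W_2,R)$ obtained from $\gamma_{W_2}$ and from
$\gamma_k$ are homotopic.
\item For $a\in\F_p^\times$, there is a homotopy
$\alpha_a\circ\varphi_k\simeq\varphi_k$ which carries the loop
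$\alpha_a\circ\gamma_k(g)$ to $\gamma_k(g^a)$, for each $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V\in\Perf(W_2)$, reduction gives a symmetric monoidal transformation
\[ (V^{\otimes X})^{tG}\otimes_{W_2^{tG}}k^{tG}\to
\bigl((V\otimes_{W_2}k)^{\otimes X}\bigr)^{tG}, \]
natural in $X$. It is an equivalence for $V=W_2$, and hence for all $V$. This
proves (1).

For $V\in\Perf(k)$, permute the factors of $V^{\otimes G}$ by the bijection
$g\mapsto g^a$. This permutation is symmetric monoidal in $V$, and it
intertwines the action of $g$ with that of $g^a$. On Tate constructions it
gives a symmetric monoidal equivalence $\alpha_a^*T_G\simeq T_G$ that carries
the automorphism $\alpha_a^*(g)$ to $g^a$. This proves (2).
\end{proof}

\subsection{Twisted Hochschild homology}

\begin{definition}
Let $S$ be an $\einf$-ring, $E$ an associative $S$-algebra, $\theta$ an
automorphism of $E$, and $N$ an $E$-bimodule. Let $Z_\bullet(E/S,\theta;N)$ be
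the Hochschild simplicial object $[n]\mapsto N\otimes_SE^{\otimes_Sn}$, formed
with the left action on $N$ twisted by $\theta$. The \emph{twisted Hochschild
homology} of $E$ is
\[ \HH(E/S,\theta)=|Z_\bullet(E/S,\theta;E)|\simeq
{}_\theta E\otimes_{E\otimes_SE^{\mathrm{op}}}E. \]
\end{definition}

This $S$-module is compatible with base change in $S$, and it is equivalent to
$\HH(E/S)$ if $\theta$ is homotopic to the identity. If $E$ is smooth, then
$\HH(E/S,\theta)$ lies in the thick subcategory generated by the $S$-module
$E$. So it is perfect if $E$ is smooth and proper.

The $G$-action on ordinary Hochschild homology can be described in these terms.
Let $A$ be a dg $k$-algebra. The realization of a cyclic object, with its
action of $G\subset S^1$, agrees with the realization of its $p$-fold edgewise
subdivision, on which $G$ acts levelwise; see \cite[Section 1]{BHM} and
\cite[Appendix B]{NS}. For the cyclic bar construction of $A$, the $n$th term
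of the subdivision is $A^{\otimes p(n+1)}$. Its factors form $p$ consecutive
blocks of length $n+1$, which $G$ permutes cyclically. Collecting the $i$th
factors of all the blocks, for $0\leq i\leq n$, identifies this term with
$B^{\otimes(n+1)}$, where $B=A^{\otimes p}$. Every face multiplies within
blocks, except the last, which multiplies the end of each block with the start
of the next. Let $\sigma\in G$ be the generator that shifts by one block. We
conclude that
\begin{equation}\label{edgewise}
\HH(A/k)\simeq|Z_\bullet(B/k,\sigma;B)|\quad\text{in }\Mod(k)^{BG},
\end{equation}
where $G$ acts diagonally on each $B^{\otimes(n+1)}$.

The loop $\gamma_k(\sigma)$ is a symmetric monoidal automorphism of
$\varphi_k^*$. It therefore induces an automorphism of the $R$-algebra
$\varphi_k^*A$, and we set
\[ M(A)=\HH\bigl(\varphi_k^*A/R,\ \gamma_k(\sigma)\bigr). \]

\begin{proposition}\label{compare}
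Let $A$ be a smooth and proper dg $k$-algebra. Then $M(A)$ is a perfect
$R$-module, and there is an equivalence of $k^{tG}$-modules
\[ M(A)\otimes_Rk^{tG}\simeq\HH(A/k)^{tG}. \]
\end{proposition}

\begin{proof}
The $R$-algebra $\varphi_k^*A$ is smooth and proper, so $M(A)$ is perfect. By
Construction~\ref{gamma}, base change to $k^{tG}$ turns the pair
$(\varphi_k^*A,\gamma_k(\sigma))$ into the algebra $T_G(A)=B^{tG}$ with the
automorphism $\sigma^{tG}$. The lax monoidal structure of $(-)^{tG}$ gives a
simplicial map
\[ Z_\bullet(B^{tG}/k^{tG},\sigma^{tG};B^{tG})\to
Z_\bullet(B/k,\sigma;B)^{tG}. \]
In degree $n$ this is the map $T_G(A)^{\otimes(n+1)}\to T_G(A^{\otimes(n+1)})$,
which is an equivalence because $A\in\Perf(k)$. Hence
$M(A)\otimes_Rk^{tG}\simeq|Z_\bullet(B/k,\sigma;B)^{tG}|$.

By \eqref{edgewise}, it remains to exchange the realization with the Tate
construction. For an $A$-bimodule $N$, consider the natural map
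\[ c_N\colon\bigl|Z_\bullet(B/k,\sigma;N^{\otimes p})^{tG}\bigr|\to
\bigl|Z_\bullet(B/k,\sigma;N^{\otimes p})\bigr|^{tG}. \]
Its source and target are exact functors of $N$. Indeed, for each intermediate
graded piece in Lemma~\ref{binomial}, the object $Z_\bullet$ is a sum of
simplicial objects that $G$ permutes freely. Its terms and its realization are
then induced, so it contributes to neither side.

If $N=A\otimes A$ is the free bimodule, then $N^{\otimes p}=B\otimes B$, and
$Z_\bullet$ is the two-sided bar construction
$\mathrm{Bar}_\bullet(B,B,{}_\sigma B)$. This is augmented over ${}_\sigma B$,
and inserting the unit of $B$ gives a $G$-equivariant extra degeneracy. Every
functor preserves the colimit of a split simplicial object, so $c_{A\otimes A}$
is an equivalence. As $A$ is smooth, it lies in the thick subcategory of
bimodules generated by $A\otimes A$. Therefore $c_A$ is an equivalence.
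\end{proof}

\section{The proof of degeneration}

We first record the dimension count that detects degeneration.

\begin{lemma}\label{count}
Let $H\in\Perf(k)^{BS^1}$ and $d=\dim_k\pi_*H$. If $H^{tG}$ is free of rank $d$
over $k^{tG}$, then the Tate spectral sequence for $H^{tS^1}$ degenerates at
$E_2$.
\end{lemma}

\begin{proof}
The group $G$ acts trivially on $\pi_*H$, since $S^1$ is connected. The finite
Postnikov filtration of $H$ thus gives a spectral sequence
$\pi_*H\otimes_k\widehat H^{-*}(G,k)\Rightarrow\pi_*H^{tG}$. Its $E_2$-page and
its abutment both have dimension $d$ in each total degree, so it degenerates.
Restriction from $S^1$ to $G$ maps the spectral sequence for $H^{tS^1}$ to this
one. The map is injective on $E_2$, because the generator of $H^2(BS^1,k)$
restricts to the periodicity class of $G$. By induction on the page, the
differentials of the source vanish too.
\end{proof}

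We therefore want to show that $M(A)$ is free, and for this we contract the
loop $\gamma_k(\sigma)$ along a Postnikov tower. We recall the standard
obstruction theory. For a commutative ring $\Lambda$ and a discrete
$\Lambda$-module $I$, put $D^j(\Lambda,I)=\mathrm{Ext}^j_\Lambda(L_\Lambda,I)$,
where $L_\Lambda$ is the cotangent complex of $\Lambda$ as an $\einf$-ring.
These groups are additive functors of $I$. We need only the following general
facts \cite[Section 7.4.1 and Proposition 7.4.3.9]{HA}.
\begin{enumerate}
\item[(a)] $D^j(\Lambda,I)=0$ for $j<0$, and $D^0(\Lambda,I)$ is the group of
ordinary derivations $\Lambda\to I$.
\item[(b)] A class in $D^1(\Lambda,I)$ defines a surjection of ordinary
commutative rings $\Lambda'\to\Lambda$ with square-zero kernel $I$. The class
restricts to zero along a ring map $\Lambda_0\to\Lambda$ if and only if that
map lifts to $\Lambda'$.
\item[(c)] For a connective $\einf$-ring $S$ and $n\geq1$, the map
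$\tau_{\leq n}S\to\tau_{\leq n-1}S$ is functorially a square-zero extension by
$(\pi_nS)[n]$. Consequently, given $f\colon\Lambda\to S$, the fiber through $f$
of $\Map(\Lambda,\tau_{\leq n}S)\to\Map(\Lambda,\tau_{\leq n-1}S)$ has $j$th
homotopy group $D^{n-j}(\Lambda,\pi_nS)$.
\end{enumerate}
Write $\Pi_n(\Lambda,S)=\pi_1(\Map(\Lambda,\tau_{\leq n}S),f)$. By (c), there
is an exact sequence of groups
\begin{equation}\label{exact}
D^{n-1}(\Lambda,\pi_nS)\to\Pi_n(\Lambda,S)\to\Pi_{n-1}(\Lambda,S),
\end{equation}
natural in the arrow $f$. If $D^0(\Lambda,\pi_1S)=0$, then (a) and (c) show
that the component of $f$ in $\Map(\Lambda,\tau_{\leq1}S)$ is contractible. In
that case the first map of \eqref{exact} for $n=2$ is an isomorphism
\begin{equation}\label{pi2}
D^1(\Lambda,\pi_2S)\cong\Pi_2(\Lambda,S).
\end{equation}

\begin{lemma}\label{witt}
The following hold.
\begin{enumerate}
\item If $\Lambda$ is $k$ or $W_2$, and $pI=0$, then $D^0(\Lambda,I)=0$.
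\item For every $k$-vector space $I$, the restriction $D^1(k,I)\to D^1(W_2,I)$
is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\Lambda$ has the form $x^p+py$, so it is killed by every
derivation into $I$. This gives (1). For (2), let $k'\to k$ be a square-zero
extension with kernel $I$. The ghost homomorphism $W_2(k')\to k'$, given by
$(x_0,x_1)\mapsto x_0^p+px_1$, vanishes when $x_0,x_1\in I$. It therefore
factors through $W_2(k)$. Precomposing with the inverse of the Frobenius of
$W_2(k)$ gives a lift of $W_2\to k$ to $k'$, and (b) applies.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{loop}
The image of the loop $\gamma_k(\sigma)$ in $\Map(W_2,\tau_{\leq2p-1}R)$ is
null-homotopic.
\end{proposition}

\begin{proof}
Let $\ell_n\in\Pi_n(W_2,R)$ be the image of $\gamma_k(\sigma)$, and let
$\widetilde\ell_n\in\Pi_n(W_2,\widetilde R)$ be the image of
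$\gamma_{W_2}(\sigma)$. By Lemma~\ref{natural}(1), $\widetilde\ell_n$ maps to
$\ell_n$. We show that $\ell_n$ is trivial for $2\leq n\leq2p-1$.

\emph{The case $n=2$.} By Lemma~\ref{witt}(1) and \eqref{pi2}, the maps
\[ \Pi_2(k,R)\longrightarrow\Pi_2(W_2,R)\longleftarrow
\Pi_2(W_2,\widetilde R) \]
are identified with
\[ D^1(k,\pi_2R)\longrightarrow D^1(W_2,\pi_2R)\longleftarrow
D^1(W_2,\pi_2\widetilde R). \]
The left map is zero by Lemma~\ref{witt}(2), so $\ell_2$ is trivial. The right
map is bijective by Lemma~\ref{tate}(1), so $\widetilde\ell_2$ is trivial as
well.

\emph{The case $n=3$.} Since $\widetilde\ell_2$ is trivial, \eqref{exact} shows
that $\widetilde\ell_3$ comes from a class in $D^2(W_2,\pi_3\widetilde R)$.
Then $\ell_3$ comes from the image of this class in $D^2(W_2,\pi_3R)$. That
image vanishes, because $\pi_3\widetilde R\to\pi_3R$ is zero by
Lemma~\ref{tate}(1). For $p=2$ the proof ends here.

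\emph{The case $4\leq n\leq2p-1$.} By induction, $\ell_{n-1}$ is trivial. So
$\ell_n$ lies in the image $U$ of $D^{n-1}(W_2,\pi_nR)$ in $\Pi_n(W_2,R)$. The
group $U$ is an $\F_p$-vector space, which we write additively. Let $a$
generate $\F_p^\times$, and put $i=\lfloor n/2\rfloor$.

The homotopy in Lemma~\ref{natural}(2) makes $\alpha_a$ an automorphism of $R$
as an $\einf$-ring under $k$, and hence under $W_2$. Thus $\alpha_a$ acts on
the sequence \eqref{exact}. By Lemma~\ref{tate}(2), it acts on $U$ as
multiplication by $a^i$. By Lemma~\ref{natural}(2), it sends $\gamma_k(\sigma)$
to $\gamma_k(\sigma^a)=\gamma_k(\sigma)^a$. Therefore
\[ a^i\ell_n=a\,\ell_n. \]
Since $1\leq i-1\leq p-2$, we have $a^i\neq a$ in $\F_p$. Hence $\ell_n=0$.
\end{proof}

The amplitude hypothesis allows us to pass from the truncation back to $R$.

\begin{lemma}\label{nakayama}
Let $M$ be a perfect $R$-module and put $S=\tau_{\leq2p-1}R$. If $M\otimes_RS$
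is free on $d$ generators with degrees in $[-p,p]$, then $M$ is free of rank
$d$.
\end{lemma}

\begin{proof}
Since $R$ is connective and $\pi_0R=\pi_0S$, the functor $-\otimes_RS$
preserves the lowest nonzero homotopy group of a bounded below module. In
particular, $M$ lies in degrees $\geq-p$. The fiber $M\otimes_R\tau_{\geq2p}R$
of $M\to M\otimes_RS$ then lies in degrees $\geq p$. So
$\pi_jM\to\pi_j(M\otimes_RS)$ is surjective for $j\leq p$, and all $d$
generators lift to $M$. The lifts define a map from a free module of rank $d$
to $M$. Its cofiber is bounded below and is killed by $-\otimes_RS$, so it is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charp}]
A smooth and proper dg category over a commutative ring is Morita equivalent to
a smooth and proper dg algebra \cite[Section 3]{AG}, and Hochschild homology
with its circle action is Morita invariant. Applying this to the lift, we may
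replace $\mathcal{C}$ by $A=\widetilde A\otimes_{W_2}k$, where $\widetilde A$
is a smooth and proper dg algebra over $W_2$. Let $d=\dim_k\HH_*(A/k)$.

Put $S=\tau_{\leq2p-1}R$, and let $f\colon k\to S$ be induced by $\varphi_k$.
Then $M(A)\otimes_RS\simeq\HH(f^*A/S,\theta)$, where $\theta$ is induced by
$\gamma_k(\sigma)$. Now $f^*A=\widetilde A\otimes_{W_2}S$, and $\theta$ is the
automorphism of this algebra induced by the image of $\gamma_k(\sigma)$ in
$\Map(W_2,S)$. By Proposition~\ref{loop}, $\theta$ is homotopic to the
identity. Therefore
\[ M(A)\otimes_RS\simeq\HH(f^*A/S)\simeq f^*\HH(A/k). \]
As $k$ is a field, the right side is free on $d$ generators, and their degrees
lie in $[-p,p]$ by hypothesis. By Lemma~\ref{nakayama}, $M(A)$ is free of rank
$d$. By Proposition~\ref{compare}, $\HH(A/k)^{tG}$ is free of rank $d$ over
$k^{tG}$. Lemma~\ref{count} finishes the proof.
\end{proof}

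\begin{remark}[Comparison with the cyclotomic proof]\label{dictionary}
This remark is not used in the proofs. A loop in $\Map(k,R)$ amounts to a map
$\THH(k)=S^1\otimes k\to R$, and in those terms
$M(A)=\THH(A)\otimes_{\THH(k)}R$. Base changes of $\THH$ to $k^{tC_p}$ also
appear in the work of Mao \cite{Mao} and Rezchikov \cite{Rez}.
Proposition~\ref{compare} plays the part of the noncommutative Cartier
isomorphism in \cite[Section 2]{M}. Proposition~\ref{loop} plays the part of
the factorization of $\THH(W_2)\to\tau_{\leq2p-2}\THH(k)$ through $k$ in
\cite[Section 3]{M}. Mathew proves freeness over $\THH(k)$, and so needs to
know that ring and its map to $k^{tC_p}$. Proving freeness over $R$ requires
neither.
\end{remark}

Finally, we pass to characteristic zero by the usual spreading out argument, as
in \cite{DI,K2,M}.

\begin{proof}[Proof of Theorem~\ref{char0}]
Call the ground field $K$, and present $\mathcal{C}$ by a smooth and proper dg
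$K$-algebra. By To\"en's theorem \cite{T}, this algebra is equivalent to
$A\otimes_\Lambda K$, for some finitely generated subring $\Lambda\subset K$
and some smooth and proper dg $\Lambda$-algebra $A$. The complex
$\HH(A/\Lambda)$ is perfect, so its homology lies in degrees $[-N,N]$ for some
$N$. After inverting a nonzero element of $\Lambda$, we may assume that
$\Lambda$ is smooth over $\Z$, that $N!$ is a unit, and that each
$\HH_i(A/\Lambda)$ is a finite free $\Lambda$-module. These groups then commute
with arbitrary base change.

Let $k$ be the residue field at a maximal ideal of $\Lambda$. It is finite, of
characteristic $p>N$. By smoothness, $\Lambda\to k$ lifts to $W_2(k)$. So
Theorem~\ref{charp} applies to $A\otimes_\Lambda k$.

Consider the Tate spectral sequence for $\HH(A/\Lambda)^{tS^1}$, and suppose
inductively that $E_r=E_2$. In each bidegree, $d_r$ is a matrix over $\Lambda$.
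By naturality, this matrix vanishes modulo every maximal ideal. The Jacobson
radical of the finitely generated domain $\Lambda$ is zero, so $d_r=0$. Thus
the spectral sequence degenerates over $\Lambda$. The image of its $E_2$-page
consists of permanent cycles and spans the $E_2$-page over $K$. Hence
\eqref{hdr} degenerates for $\mathcal{C}$.
\end{proof}

\end{document}
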